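\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\nor}{\trianglelefteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Products of point stabilizers]{Products of point stabilizers in primitive groups with bounded composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite primitive permutation group of degree $n$ with point stabilizer $H\neq 1$. At least $\log|G|/\log|H|$ conjugates of $H$ are needed to write $G$ as their product. Garonzi, Levy, Mar\'oti and Simion showed that $O(\log n)$ conjugates suffice and asked whether this can be improved. We determine the correct order of magnitude for groups whose composition factors have order at most $r$: such a group is a product of at most $c(r)\log|G|/\log|H|$ conjugates of $H$. The main part of the paper proves the corresponding bound for covering an irreducible module, or a power of a non-abelian simple group, by a product of orbits. One ingredient is that every permutation group of prime power order has a subgroup of small index whose transitive constituents are all small.
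\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $H$ a non-trivial subgroup whose conjugates generate $G$. Write $\gamma(G,H)$ for the least $k$ such that $G=H^{g_1}\cdots H^{g_k}$ for some $g_1,\ldots,g_k\in G$. Comparing orders gives
\[\gamma(G,H)\geq \frac{\log|G|}{\log|H|}.\]
(All groups in this paper are finite and all logarithms are to the base $2$.)

For simple groups this counting bound has been studied extensively. Liebeck and Pyber \cite{LP} proved that a simple group of Lie type in characteristic $p$ is a product of boundedly many Sylow $p$-subgroups. Liebeck, Nikolov and Shalev \cite{LNS1} conjectured that the counting bound is sharp up to an absolute constant factor for all non-trivial subgroups of non-abelian simple groups, and in \cite{LNS2} they extended the conjecture to subsets. Groups of Lie type of bounded rank were treated by Gill, Pyber, Short and Szab\'o \cite{GPSS}. The full conjecture was proved by Gill, Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif}.

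Garonzi, Levy, Mar\'oti and Simion \cite{GLMS} considered the same problem when $G$ is a primitive permutation group of degree $n$ and $H\neq1$ is a point stabilizer. They proved that $\gamma(G,H)\leq c\log n$ for an absolute constant $c$. They pointed out the gap between this estimate and the counting bound, and asked whether the estimate can be improved, even within one O'Nan--Scott family. For almost simple groups the theorem of \cite{GLPS,Lif} can be applied to the socle. It gives no information when the socle is regular, for instance when $G$ is solvable.

We close the gap for primitive groups of every O'Nan--Scott type whose composition factors have bounded order.

\begin{thm}\label{main}
For every $r$ there is a constant $c(r)$ with the following property. If $G$ is a primitive permutation group with point stabilizer $H\neq 1$, and every composition factor of $G$ has order at most $r$, then
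\[\frac{\log|G|}{\log|H|}\leq\gamma(G,H)\leq c(r)\frac{\log|G|}{\log|H|}.\]
\end{thm}

We do not prove that $c(r)$ can be chosen independently of $r$, so the problem for unrestricted primitive groups is left open.

Theorem \ref{main} applies in particular to the solvable primitive groups whose orders involve only primes from a fixed finite set. Already for $\{2,3\}$-groups the counting bound varies widely. For example, let a binary Reed--Muller code of positive order and length $2^m$ act on $\FF3^{2^m}$ by sign changes, and let $H$ be its extension by the translations of the coordinate set $\FF2^m$. For the resulting affine group, $\log|G|/\log|H|$ is comparable with the inverse rate of the code. This ranges from a constant to about $\log n/\log\log n$.

We deduce Theorem \ref{main} from a statement about orbits. Call a subgroup $H\leq\aut(V)$ \emph{irreducible} if $V\neq1$ and the only $H$-invariant normal subgroups of $V$ are $1$ and $V$. Then $V$ is a direct power of a simple group $S$. If $S$ is abelian, this is the usual notion of an irreducible linear group.

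\begin{thm}\label{orbits}
For every $r$ there is a constant $c'(r)$ with the following property. Let $V$ be a direct power of a simple group of order at most $r$, let $H\leq\aut(V)$ be irreducible, and let $N\neq1$ be a normal subgroup of $H$ whose composition factors have order at most $r$. Then there are $v_1,\ldots,v_k\in V$ such that
\[V=v_1^N\cdots v_k^N\qquad\text{and}\qquad k\leq c'(r)\frac{\log|V|}{\log|N|}.\]
\end{thm}

No assumption is made on $H/N$. The orbits here are ours to choose. Covering a module by sums of one prescribed orbit is the different problem of orbital diameters, for which see Mar\'oti and Skresanov \cite{MS}.

To prove Theorem \ref{orbits} we replace $N$ by a large normal subgroup of $H$ which induces only a small group on each of its irreducible factors in $V$. The following result is what makes this possible. We write $Q^\Delta$ for the group induced by $Q$ on an invariant set $\Delta$.

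\begin{thm}\label{small}
For every prime $\ell$ there is a constant $c_\ell$ with the following property. Let $h\geq1$ and $0<\epsilon<1$, and let $X$ be a permutation $\ell$-group whose orbits have size at most $2^h$. Then $X$ has a subgroup $Q$ such that $|X:Q|\leq|X|^\epsilon$ and
\[\log|Q^\Delta|\leq 2^{c_\ell(\log(2h/\epsilon))^2}\]
for every orbit $\Delta$ of $Q$.
\end{thm}

For comparison, $\log|X^\Delta|$ can be of the order of $2^h$.

Section \ref{sec:small} contains the proof of Theorem \ref{small}, and Section \ref{sec:orbits} that of Theorem \ref{orbits}. After some preparation in Section \ref{sec:notation}, we choose the normal subgroup in Section \ref{sec:choice}. In Section \ref{sec:local} we cover a single irreducible factor. The actions on different factors are not independent, so in Section \ref{sec:order} we order the factors in such a way that they can be treated one after another. The parts are combined in Section \ref{sec:assembly}. Theorem \ref{main} follows in Section \ref{sec:prim}.

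\section{The transitive constituents of a permutation $\ell$-group}\label{sec:small}

In this section $h\geq1$ is a real number and $X\leq\sym(\Omega)$ is an $\ell$-group whose orbits have size at most $2^h$. We first reduce the nilpotency class.

\begin{lem}\label{lem:class}
For every integer $m\geq1$ there is a subgroup $Q\leq X$ of class at most $h(h+1)\ell m$ with $\log|X:Q|\leq(h/m)\log|X|$.
\end{lem}

\begin{proof}
A maximal chain of block systems in an orbit defines a rooted tree whose leaves are the points of that orbit. Thus $X$ acts on a forest of depth at most $h$, fixing the roots. Every vertex other than a leaf has $\ell$ children, on which its stabilizer induces a cyclic group. Let $X_i$ be the pointwise stabilizer of the vertices of depth at most $i$.

Fix $i$ with $0\leq i\leq h-1$ and consider the $\FF\ell X$-module $Y=X_i/X_{i+1}$. For a vertex $u$ of depth $i$, let $E_u\leq Y^*$ be the annihilator of the subspace fixing the children of $u$. These spaces have dimension at most $1$ and span $Y^*$. For a vertex $v$ of smaller depth, let $E_v$ be the sum of the $E_u$ over its descendants $u$ of depth $i$. The stabilizer of $v$ preserves $E_v$.

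We construct subspaces $0=F_{i+1}\leq F_i\leq\dots\leq F_0\leq Y^*$. To obtain $F_a$, start with $F=F_{a+1}$. As long as some vertex $v$ of depth $a$ has $\dim (E_v+F)/F\geq m$, mark $v$ and replace $F$ by $F+E_v$. Let $F_a$ be the final value of $F$. Then the image in $Y^*/F_a$ of every $E_v$ with $v$ of depth $a$ has dimension less than $m$. Summing over children, we see that the image of such an $E_v$ in $Y^*/F_{a+1}$ has dimension at most $\ell m$ (for $a=i$ this is clear). At most $(\dim Y)/m$ vertices are marked.

Do this for every $i$, and let $Q$ be the pointwise stabilizer of all marked vertices. There are at most $(\log|X|)/m$ of them, each in an orbit of size at most $2^h$. This gives the bound on the index.

Each of the at most $h+1$ factors of the above series of $Y^*$ is a sum of $Q$-submodules of dimension at most $\ell m$. For $F_a/F_{a+1}$ these come from the marked vertices, and for $Y^*/F_0$ from the roots. Since $Q$ acts unipotently, the $(i+2)\ell m$-th power of the augmentation ideal of $\FF\ell Q$ annihilates $Y^*$, and hence $Y$. There are at most $h$ values of $i$, and the bound on the class follows.
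\end{proof}

\begin{lem}\label{lem:derived}
If $P$ is a transitive $\ell$-group of degree at most $2^h$, then $\log|P|\leq h\log|P'|+h$.
\end{lem}

\begin{proof}
Adjoining to a subgroup an element which enlarges the orbit of a given point at least doubles that orbit. So some transitive subgroup is generated by at most $h$ elements. Its centralizer in $P$ is semiregular and has index at most $|P'|^h$.
\end{proof}

\begin{lem}\label{lem:length}
Suppose that $X$ has derived length at most $i$, and let $0<\delta<1$. Then there is $Q\leq X$ such that $\log|X:Q|\leq i\delta\log|X|$ and $\log|Q^\Delta|\leq(2h^2/\delta)^i$ for every orbit $\Delta$ of $Q$.
\end{lem}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Put $g=(2h^2/\delta)^{i-1}$ and let $A$ be the abelian normal subgroup $X^{(i-1)}$. The group $X$ acts naturally on the set $\Pi$ of pairs $(B,a)$, where $B$ is an $A$-orbit and $a\in A^B$. Since $|A^B|=|B|$, the orbits on $\Pi$ have size at most $2^h$. Moreover $A$ acts trivially on $\Pi$. Applying induction to $X^\Pi$, we find $A\leq Q_1\leq X$ such that $\log|X:Q_1|\leq(i-1)\delta\log|X|$ and every transitive constituent of $Q_1$ on $\Pi$ has order at most $2^g$.

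Let $\Delta$ be an orbit of $Q_1$ on $\Omega$. Choose an $A$-orbit $B\subseteq\Delta$ and generators $a_1,\ldots,a_u$ of $A^B$ with $1\leq u\leq h$. Let $K_\Delta$ be the kernel of $Q_1$ on the union of the orbits of $(B,a_1),\ldots,(B,a_u)$. Then $\log|Q_1:K_\Delta|\leq hg$. The group $K_\Delta$ preserves every $A$-orbit $B'\subseteq\Delta$ and centralizes $A^{B'}$. A regular abelian group is its own centralizer, so $K_\Delta^\Delta$ is abelian.

Start with $Q=Q_1$. As long as some $Q_1$-orbit $\Delta$ has $\log|(Q')^\Delta|>hg/\delta$, replace $Q$ by $Q\cap K_\Delta$. Each step lowers $\log|Q|$ by at most $hg$ and lowers $\log|Q'|$ by more than $hg/\delta$. Thus the process ends with $\log|Q_1:Q|\leq\delta\log|X|$. By Lemma \ref{lem:derived}, every transitive constituent $P$ of $Q$ now satisfies $\log|P|\leq h^2g/\delta+h\leq2h^2g/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
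Apply Lemma \ref{lem:class} with $m=\lceil2h/\epsilon\rceil$. The resulting subgroup has index at most $|X|^{\epsilon/2}$, and its derived length is at most
\[i=1+\lfloor\log(h(h+1)\ell m)\rfloor=O_\ell(\log(2h/\epsilon)).\]
Now apply Lemma \ref{lem:length} to this subgroup with $\delta=\epsilon/(2i)$.
\end{proof}

\section{Products of orbits}\label{sec:orbits}

\subsection{Notation and first reductions}\label{sec:notation}

Let $V$, $H$, $N$ and $r$ be as in Theorem \ref{orbits}, and let $S$ be the simple factor of $V$. From now on, implied constants depend only on $r$. We write $V$ multiplicatively, let automorphisms act on the right, and put $[k]=\{1,\ldots,k\}$.

If $U\nor W$ and $A\leq\aut(W)$, then $C_A(W/U)$ denotes the subgroup $\{a\in A\mid [W,a]\leq U\}$. The next lemma is a standard measuring argument; compare \cite{CD}.

\begin{lem}\label{lem:density}
Let $L\leq\aut(W)$ be irreducible, $A\nor L$ and $U\nor W$. Then
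\[|A:C_A(W/U)|\geq|W:U|^\alpha,\qquad\text{where }\alpha=\frac{\log|A|}{\log|W|}.\]
\end{lem}

\begin{proof}
The function $\phi(U)=\log|C_A(W/U)|-\alpha\log|U|$ on the normal subgroups of $W$ satisfies $\phi(U)+\phi(U')\leq\phi(UU')+\phi(U\cap U')$. So the product of all subgroups at which $\phi$ is largest is again such a subgroup. It is $L$-invariant, hence equal to $1$ or $W$. Since $\phi(1)=\phi(W)=0$, we get $\phi\leq0$.
\end{proof}

\begin{lem}\label{lem:fitting}
There is a subgroup $X_0\neq1$, equal either to the layer $E(N)$ or to $O_\ell(N)$ for some prime $\ell\leq r$, such that $\log|N|=O(\log|X_0|)$.
\end{lem}

\begin{proof}
The generalized Fitting subgroup $F^*=F^*(N)$ is the product of these subgroups, so it suffices to prove $\log|N|=O(\log|F^*|)$. Take a chief series of $N$ through $F^*$, and let $K$ be the intersection of the centralizers of its factors $Y$ below $F^*$. Then $K/C_K(F^*)$ is nilpotent, since it stabilizes a normal series of $F^*$. Also $C_K(F^*)\leq F^*$, so $C_K(F^*)$ is hypercentral in $K$. Hence $K$ is nilpotent and $K\leq F^*$.

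It remains to see that $|N:C_N(Y)|\leq|Y|^{O(1)}$ for each $Y$. By Babai, Cameron and P\'alfy \cite{BCP}, a permutation group of degree $m$ with composition factors of order at most $r$ has order $2^{O(m)}$, and order $m^{O(1)}$ if it is primitive. If $Y$ is abelian, apply the second bound to the primitive group $Y\rtimes(N/C_N(Y))$. If $Y=T^m$ with $T$ non-abelian simple, embed $N/C_N(Y)$ in $\aut(T)\wr\sym(m)$ and apply the first bound to its image in $\sym(m)$.
\end{proof}

Let $1\neq X\nor H$. We can write
\[V=W_1\times\dots\times W_s,\]
where the $W_j$ are minimal $X$-invariant normal subgroups of $V$. Put $C_j=C_X(W_j)$ and $L_j=X/C_j\leq\aut(W_j)$. The irreducible groups $L_j\leq\aut(W_j)$ are all isomorphic as groups of automorphisms. The kernels $C_j$ form an $H$-conjugacy class of subgroups, each member occurring equally often. For abelian $V$ this is Clifford's theorem. For non-abelian $V$ the $W_j$ correspond to the $X$-orbits on the simple factors, which $H$ permutes transitively.

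Define $d=d(X)$ and $w=w(X)$ by
\[W_j\cong S^d,\qquad w=\log|L_j|\geq1.\]
Let $D=D(X)$ be the least value of $|X:C_X(U)|$ over the minimal normal subgroups $U$ of $V$. By projecting to a factor, we see that this minimum is attained by some $U$ inside some $W_j$. The core of $C_X(U)$ in $X$ is then $C_j$. So $L_j$ has a faithful transitive action of degree $D$, and in particular $D\geq2$. Neither $w$ nor $D$ increases when $X$ is replaced by a smaller non-trivial normal subgroup of $H$.

\begin{lem}\label{lem:degree}
Let $1\neq X\nor H$ with $X\leq X_0$. If $X_0=O_\ell(N)$, then $D=O(d)$. If $X_0=E(N)$, then $w=O(\log 2d)$.
\end{lem}

\begin{proof}
If $V$ is non-abelian, then in both cases $D\leq d\,|\aut(S)|=O(d)$.

Let $X$ be an $\ell$-group and let $S$ have prime order $p$. Then $\ell\neq p$, since $L_j$ is non-trivial and irreducible. Let $m$ be the order of $p$ modulo $\ell$ if $\ell$ is odd, and let $m=2$ otherwise. Write $d=am+b$ with $0\leq b<m$. A Sylow $\ell$-subgroup of $GL_d(p)$ lies in $(GL_m(p)\wr\sym(a))\times GL_b(p)$; see \cite{Weir,CF}. Hence some non-zero vector of $W_j$ has at most $dp^m$ images under $X$, and $D=O(d)$.

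Now let $X\nor E(N)$. Then $X$ is generated by pairwise commuting subgroups of order $O(1)$, each of which is a component of $N$ or a cyclic subgroup of $Z(E(N))$. Suppose that $V$ is abelian. The cyclic subgroups generate a group of order $O(1)$ in $L_j$, because $Z(L_j)$ is cyclic. At most $\log d$ of the components act non-trivially on $W_j$, because an absolutely irreducible module for a central product is a tensor product. Thus $w=O(\log2d)$.

If $V$ is non-abelian, use the faithful transitive action of $L_j$ of degree $D$. Choose a minimal subfamily of the commuting subgroups whose product is transitive. Each member at least doubles the orbit size of the product of the preceding ones, so there are at most $\log D$ members. The remaining subgroups centralize a transitive group, so they generate a group of order at most $D$ in $L_j$. Hence $w=O(\log D)=O(\log2d)$.
\end{proof}

\subsection{Choosing the normal subgroup}\label{sec:choice}

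The subgroup supplied by Theorem \ref{small} need not be normal. We compare it with normal subgroups by means of the next lemma. Its proof is an entropy version, for permutation actions, of Ball's convolution argument, which Bennett and Jeong \cite[Section 6]{BJ} used to determine Brascamp--Lieb constants on finite groups.

For a finite $H$-set $\Omega$ and $Q\leq H$, let $e_\Omega(Q)$ be the average of $\log|\omega^Q|$ over $\omega\in\Omega$.

\begin{lem}\label{lem:sym}
Let $X\nor H$ and $\lambda\geq0$. The maximum of $\log|Q|-\lambda e_\Omega(Q)$ over all subgroups $Q\leq X$ is attained by a normal subgroup $X_1$ of $H$. It satisfies $\log|X:X_1|\leq\lambda e_\Omega(X)$.
\end{lem}

\begin{proof}
Let $\ent$ denote Shannon entropy, and let $\omega$ be uniform in $\Omega$ and independent of all other variables. For a random element $x$ of $X$, put
\[\Phi(x)=\ent(x)-\lambda\ent(\omega^x\mid\omega).\]
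If $x$ is uniform on a subgroup $Q$, then $\Phi(x)=\log|Q|-\lambda e_\Omega(Q)$. The function $\Phi$ is continuous in the distribution of $x$. It is invariant under translation by $X$ and under conjugation by $H$.

Let $x$ and $y$ be independent. Then $\ent(x)+\ent(y)=\ent(xy)+\ent(x\mid xy)$. Since $\omega^x$ is uniform and independent of $y$, we also have
\begin{align*}
\ent(\omega^{xy}\mid\omega)+\ent(\omega^x\mid\omega,xy)
&\leq\ent(\omega^x,\omega^{xy}\mid\omega)\\
&\leq\ent(\omega^x\mid\omega)+\ent(\omega^y\mid\omega).
\end{align*}
So $\Phi(x)+\Phi(y)$ is at most $\Phi(xy)$ plus the average of $\Phi$ over the conditional distributions of $x$ given $xy$. It follows that if $x$ and $y$ maximize $\Phi$, then so does $xy$.

Choose a maximizer $x$ whose support contains $1$, and let $z$ be a product of independent copies of all its $H$-conjugates. Then $z$ is a maximizer. Its support contains $1$ and generates a normal subgroup $X_1$ of $H$. The convolution powers of $z$ are maximizers and converge to the uniform distribution on $X_1$. This proves the first assertion. The second follows by comparing $X_1$ with $X$.
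\end{proof}

\begin{prop}\label{prop:choice}
There is a non-trivial subgroup $X\leq N$, normal in $H$, with the following properties, where $\kappa=(\log|X|)/s$.
\begin{enumerate}
\item $\log|N|=O(\log|X|)$.
\item For every $Q\leq X$, the images $Q_j$ of $Q$ in $L_j$ satisfy
\[\sum_{j=1}^s\log|L_j:Q_j|\leq\frac{2w^3}{\kappa}\log|X:Q|.\]
\item $w^{14}=O(d)$.
\end{enumerate}
\end{prop}

\begin{proof}
Among the non-trivial normal subgroups of $H$ contained in $X_0$, choose $X$ to maximize
\[\log|X|\cdot\Big(1+\frac1{w(X)}\Big)\Big(1+\frac1{\log2w(X)}\Big)\Big(1+\frac1{\log D(X)}\Big).\]
Put $M=\log|X|$ and $h=\log D$. Each bracket lies between $1$ and $2$, so $M\geq\frac18\log|X_0|$. This gives (1).

Let $1\neq X_1\leq X$ be normal in $H$. The choice of $X$ and the identity $(1+\frac1t)/(1+\frac1{t-1})=1-\frac1{t^2}$ show that
\begin{equation}\label{eq:gap}
\log|X:X_1|\geq
\begin{cases}
M/w^2&\text{if }w(X_1)\leq w-1,\\
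M/(\log2w)^2&\text{if }w(X_1)\leq w/2,\\
M/h^2&\text{if }D(X_1)\leq D/2.
\end{cases}
\end{equation}

Choose a minimal normal subgroup $U\leq W_j$ of $V$ with $|X:C_X(U)|=D$. Let $\Omega$ and $\Lambda$ be the sets of right cosets in $H$ of $C_X(U)$ and of $C_j$, respectively. Then $X$ acts faithfully on $\Omega$, with all orbits of size $D$. For $Q\leq X$, the number $e_\Lambda(Q)$ is the average of $\log|Q_i|$ over $i\in[s]$. It is also the average of $\log|Q^\Delta|$ over the $X$-orbits $\Delta\subseteq\Omega$. We have $e_\Omega(X)=h$ and $e_\Lambda(X)=w$. For $X_1$ as above, $e_\Omega(X_1)\geq\log D(X_1)$ and $e_\Lambda(X_1)\geq w(X_1)$.

Apply Lemma \ref{lem:sym} to $\Lambda$ with $\lambda=M/(2w^3)$. The resulting subgroup satisfies $\log|X:X_1|\leq M/(2w^2)$. Thus $X_1\neq1$, and $w(X_1)>w-1$ by \eqref{eq:gap}. So $X_1$ maps onto every $L_i$, that is, $e_\Lambda(X_1)=w$. For every $Q\leq X$ we obtain
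\[\log|Q|-\lambda e_\Lambda(Q)\leq M-\lambda w,\]
which is (2).

If $X_0=E(N)$, then (3) follows from Lemma \ref{lem:degree}. So let $X_0=O_\ell(N)$. An $\ell$-subgroup of $\sym(D)$ has order at most $2^{D-1}$, so $\log2w\leq2h$. The last two bounds in \eqref{eq:gap} are therefore at least $M/(4h^2)$.

Apply Lemma \ref{lem:sym} twice more: to $\Omega$ with $\lambda=M/(8h^3)$, and to $\Lambda$ with $\lambda=M/(8h^2w)$. In both cases $\log|X:X_1|\leq M/(8h^2)$. In the first case $D(X_1)>D/2$. As $D(X_1)$ and $D$ are powers of $\ell$, this gives $e_\Omega(X_1)=h$. In the second case $e_\Lambda(X_1)>w/2$. Hence every $Q\leq X$ satisfies
\[e_\Omega(Q)\geq h-8h^3\,\frac{\log|X:Q|}{M},\qquad
e_\Lambda(Q)\geq\frac w2-8h^2w\,\frac{\log|X:Q|}{M}.\]

Let $Q$ be given by Theorem \ref{small} for the action of $X$ on $\Omega$, with $\epsilon=1/(64h^3)$. Its transitive constituents have order at most $2^g$, where $g=2^{O((\log2h)^2)}$. The two inequalities give $e_\Omega(Q)\geq h-1/8$ and $e_\Lambda(Q)\geq3w/8$.

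If $Q$ is intransitive on an $X$-orbit, then all its orbits there have size at most $D/2$. So this happens for at most one eighth of the $X$-orbits. Therefore
\[3w/8\leq e_\Lambda(Q)\leq g+w/8,\]
and $w\leq4g$. Finally $h=O(\log2d)$ by Lemma \ref{lem:degree}, and (3) follows.
\end{proof}

\subsection{Covering one irreducible factor}\label{sec:local}

In this subsection $W\cong S^d$, the group $L\leq\aut(W)$ is non-trivial and irreducible, and $w=\log|L|$.

When we come to a factor $W$ of $V$, the choices made for earlier factors will confine each acting element to a coset of a normal subgroup of $L$. We will know these subgroups in advance, but not the cosets. For this reason the following result has to be uniform in the $g_t$.

\begin{prop}\label{prop:local}
Let $A_1,\ldots,A_k$ be normal subgroups of $L$ with $\prod_t|A_t|\geq|W|^4$. Then there are $v_1,\ldots,v_k\in W$ such that
\[|v_1^{A_1g_1}\cdots v_k^{A_kg_k}|\geq2^{-O(w^4)}|W|\qquad\text{for all }g_1,\ldots,g_k\in L.\]
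\end{prop}

As in \cite{GLPS,Lif}, we measure the growth of a random product by an $L^2$-norm. Give $W$ the uniform probability measure and consider real functions on $W$. For $y\in W$, let $R_y$ be the isometry $(R_y\psi)(x)=\psi(xy^{-1})$. For $U\nor W$, let $\Pi_U$ be the operator of averaging over cosets of $U$. It commutes with every $R_y$. For $b\in L$, put
\[M_b=\EE_{y\in W}\,R_{y^by^{-1}}.\]

\begin{lem}\label{lem:comm}
Let $U$ be a minimal normal subgroup of $W$ which is not centralized by $b\in L$. Then the subgroup $[U,b]=\langle y^by^{-1}\mid y\in U\rangle$ of $UU^b$ contains a minimal normal subgroup of $W$. If $W$ is non-abelian, it contains $U$.
\end{lem}

\begin{proof}
This is clear for abelian $W$. Otherwise $[U,b]$ is normalized by $U$ and projects non-trivially to the direct factor $U$. So it contains $[[U,b],U]=U$.
\end{proof}

\begin{lem}\label{lem:operator}
If $b\in L$, $q\geq1$ and $\psi\geq0$, then
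\[\langle M_b\psi,\psi\rangle\leq2^{-q}\|\psi\|^2+2^{O(wq)}\|\Pi_{[W,b]}\psi\|^2.\]
\end{lem}

\begin{proof}
If $W$ is abelian, then $M_b=\Pi_{[W,b]}$. So let $W=U_1\times\dots\times U_d$ with the $U_i$ non-abelian simple, and write $U_I=\prod_{i\in I}U_i$. Let $\Sigma$ be the set of $i$ such that $b$ does not centralize $U_i$. By Lemma \ref{lem:comm}, $[W,b]=U_\Sigma$.

For $i\in\Sigma$, put $T_i=\EE_{y\in U_i}R_{y^by^{-1}}$. This is an average of isometries, one of which is the identity. So $\|T_i\phi\|=\|\phi\|$ forces $\phi$ to be invariant under $[U_i,b]$, and hence under $U_i$. The operator $T_i$ involves at most two coordinates, and there are $O(1)$ possibilities for its action on them. Thus its norm on the kernel of $\Pi_{U_i}$ is at most some $\theta<1$ depending only on $r$.

Take the orthogonal decomposition $\psi=\sum_{I\subseteq\Sigma}\psi_I$, where
\[\psi_I=\Pi_{U_{\Sigma\setminus I}}\prod_{i\in I}(1-\Pi_{U_i})\psi.\]
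The corresponding subspaces are preserved by every $R_y$. Given $I$, choose greedily $I'\subseteq I$ with $|I'|\geq|I|/3$ such that the groups $U_iU_i^b$, for $i\in I'$, involve pairwise disjoint sets of coordinates. Write a uniform element of $W$ as $y=z\prod_{i\in I'}y_i$, with $y_i\in U_i$ and $z\in U_{[d]\setminus I'}$. Then
\[y^by^{-1}=z^b\Big(\prod_{i\in I'}y_i^by_i^{-1}\Big)z^{-1}.\]
So $M_b$ is the average over $z$ of $R_{z^{-1}}\big(\prod_{i\in I'}T_i\big)R_{z^b}$, and $\|M_b\psi_I\|\leq\theta^{|I|/3}\|\psi_I\|$.

Choose an integer $u=O(q)$ with $\theta^{u/3}\leq2^{-q}$. The sets $I$ with $|I|\geq u$ contribute at most $2^{-q}\|\psi\|^2$ to $\langle M_b\psi,\psi\rangle$. For the other sets we use the bound
\[\|\psi_I\|^2\leq\|\Pi_{U_{\Sigma\setminus I}}\psi\|^2\leq r^{|I|}\|\Pi_{U_\Sigma}\psi\|^2,\]
in which the second inequality holds because $\psi\geq0$. Finally $\sum_{|I|<u}r^{|I|}\leq(1+rd)^u$, and $d\leq2^w$ since $L$ permutes the $U_i$ transitively.
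\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Trivial subgroups $A_t$ may be omitted by taking $v_t=1$. So assume that $|A_t|\geq2$ for all $t$, and put $\alpha_t=\log|A_t|/\log|W|$.

Let $\mathcal U=\{[W,K]\mid K\leq L\}$. This is a family of normal subgroups of $W$ which contains $1$ and is closed under products. Every subgroup of $L$ is generated by at most $w$ elements, so $|\mathcal U|\leq2^{w^2}$. For $U\in\mathcal U$, put $K_U=C_L(W/U)$. Then $U=[W,K_U]$, so $U<U'$ in $\mathcal U$ implies $K_U<K_{U'}$.

Choose the $v_t$ independently and uniformly in $W$, and for the moment fix $g_1,\ldots,g_k$. Let $\phi_t$ be the density of $v_1^{a_1g_1}\cdots v_t^{a_tg_t}$, where the $a_i\in A_i$ are independent and uniform and the $v_i$ are regarded as given. For $U\in\mathcal U$, put
\[\nu_t(U)=\|\Pi_U\phi_t\|^2,\qquad\nu_t^*(U)=\max\{\nu_t(U')\mid U<U'\in\mathcal U\},\]
an empty maximum being $0$. Then $\nu_0(U)=|W:U|$ and $\nu_t(U)\leq\nu_{t-1}(U)$.

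Write $\psi=\Pi_U\phi_{t-1}$. For $a,a'\in A_t$, put $y=v_t^{a'g_t}$ and $b=(a'^{-1}a)^{g_t}$. Then
\[\nu_t(U)=\EE_{a,a'}\langle R_{y^by^{-1}}\psi,\psi\rangle.\]
The element $b$ is uniform in $A_t$. So the pairs with $b\in K_U$ contribute at most $\nu_{t-1}(U)/m$, where $m=|A_t:A_t\cap K_U|$. Let $\eta_t(U)\geq0$ be the contribution of the other pairs. For each such pair, $U[W,b]$ is a member of $\mathcal U$ properly containing $U$, and $y$ is uniform as $v_t$ varies. Lemma \ref{lem:operator} with $q=10w^2$ gives
\[\EE_{v_t}\eta_t(U)\leq2^{-10w^2}\nu_{t-1}(U)+2^{O(w^3)}\nu_{t-1}^*(U).\]

Call $t$ \emph{bad} if $\eta_t(U)>2^{7w^2}\EE_{v_t}\eta_t(U)$ for some $U\in\mathcal U$, and \emph{good} otherwise. Given $v_1,\ldots,v_{t-1}$, the index $t$ is bad with probability at most $2^{-6w^2}$, by Markov's inequality. Hence the probability of at least $k/(2w)$ bad indices is at most $2^k2^{-3wk}$. There are $2^{wk}$ sequences $(g_t)$, and $2^{k-2wk}<1$. We may therefore fix the $v_t$ so that, for every sequence $(g_t)$, fewer than $k/(2w)$ indices are bad.

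Fix any sequence $(g_t)$. Since $m\leq2^w$, we have $2^{-3w^2}\leq1/(4m)$. So for good $t$,
\begin{equation}\label{eq:step}
\nu_t(U)\leq\frac5{4m}\nu_{t-1}(U)+\Gamma\nu_{t-1}^*(U),
\end{equation}
where $1\leq\Gamma=2^{O(w^3)}$. Let $\sigma_t$ be the sum of $\alpha_i/2$ over the good indices $i\leq t$. Put $\Theta=2^{w+3}\Gamma$ and
\[\beta_t(U)=\Theta^{\log|L:K_U|}\max\{1,|W:U|^{1-\sigma_t}\}.\]

We claim that $\nu_t(U)\leq\beta_t(U)$ for all $t$ and all $U\in\mathcal U$. This is clear for $t=0$ and for $U=W$, and it is preserved at a bad index. Let $t$ be good and $U\neq W$. Lemma \ref{lem:density} gives $m\geq|W:U|^{\alpha_t}>1$, so $m\geq2$. If $U<U'\in\mathcal U$, then $\beta_{t-1}(U')\leq\beta_{t-1}(U)/\Theta$. By \eqref{eq:step} and induction,
\[\nu_t(U)\leq\frac{11}{8m}\beta_{t-1}(U)\leq\frac{\beta_{t-1}(U)}{\sqrt m}\leq|W:U|^{-\alpha_t/2}\beta_{t-1}(U)\leq\beta_t(U).\]
This proves the claim.

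The bad indices contribute less than $k/2$ to $\sum_t\log|A_t|$, and this sum is at least $k$. Thus $\sigma_k\geq\frac14\sum_t\alpha_t\geq1$. Taking $U=1$, we get $\|\phi_k\|^2\leq\Theta^w=2^{O(w^4)}$. By the Cauchy--Schwarz inequality, the support of $\phi_k$ has at least $|W|/\|\phi_k\|^2$ elements.
\end{proof}

A few full orbits remove the remaining deficit.

\begin{lem}\label{lem:finish}
For every $a\geq1$ there is a product $F$ of $O(\sqrt{ad})$ orbits of $L$ on $W$ such that $|YF|>|W|/2$ whenever $Y\subseteq W$ and $|Y|\geq2^{-a}|W|$.
\end{lem}

\begin{proof}
Choose $U$ and $b$ as in Lemma \ref{lem:comm}, and put $F_0=\prod_{y\in U}y^L(y^{-1})^L$, in any order. This set is $L$-invariant and contains all the elements $y^by^{-1}$ with $y\in U$, including $1$. Since $|[U,b]|\leq r^2$, the product $F_1$ of $r^2$ copies of $F_0$ contains $[U,b]$. So $F_1$ contains all $L$-conjugates of some minimal normal subgroup of $W$. By irreducibility, $W=U_1\times\dots\times U_d$ for suitable such conjugates $U_i$.

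Consider the Hamming metric for this decomposition, and let $\mu$ be the mean distance from a uniform element of $W$ to $Y$. By the bounded differences inequality \cite{McD}, a function of $d$ independent variables which changes by at most $1$ with each variable lies at least $t$ below its mean with probability at most $\exp(-2t^2/d)$. Hence $2^{-a}\leq\exp(-2\mu^2/d)$, so $\mu\leq\sqrt{ad}$. By Markov's inequality, more than half of $W$ is within distance $\lceil2\sqrt{ad}\,\rceil$ of $Y$. Take $F$ to be the product of this many copies of $F_1$.
\end{proof}

\subsection{Ordering the factors}\label{sec:order}

We need every factor $W_j$ to receive enough freedom for Proposition \ref{prop:local}, with no loss depending on the number of factors. This is achieved by the next lemma. It is in the spirit of Haxell's matching theorem \cite{Hax} and of the local search methods for fair allocation in \cite{AFS,AKS}, but it concerns successive increments of a single submodular function.

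Let $\rho$ be a monotone submodular function on the subsets of a finite set $P$, with $\rho(\emptyset)=0$. Write $\rho(T\mid Z)=\rho(T\cup Z)-\rho(Z)$. This does not increase when $Z$ grows.

\begin{lem}\label{lem:alloc}
Let $\tau>0$ and $0<\delta<1$, and assume that $\rho(\{x\})\leq\tau$ for all $x\in P$. Let $\mathcal P_1,\ldots,\mathcal P_s$ be families of subsets of $P$, each closed under taking subsets. Say that $Z\subseteq P$ \emph{blocks} $j$ if $\rho(T\mid Z)<\tau$ for all $T\in\mathcal P_j$. Suppose that every $Z$ blocks at most $\delta\rho(Z)/(8\tau)$ indices. Then there are a linear order $\prec$ on $[s]$ and sets $T_j\in\mathcal P_j$ such that
\[\rho\Big(T_j\,\Big|\,\bigcup_{i\prec j}T_i\Big)>(1-\delta)\tau\qquad\text{for all }j\in[s].\]
\end{lem}

\begin{proof}
We build lists $\mathcal L_1,\mathcal L_2,\ldots$ of pairs $(j,T)$ with $T\in\mathcal P_j$. Initially they are empty. The pairs are ordered by putting the lists with larger subscript first and keeping the order within each list. The \emph{value} of $(j,T)$ is $\rho(T\mid Z)$, where $Z$ is the union of the sets in all preceding pairs. A pair is \emph{live} if its value exceeds $(1-\delta)\tau$. Let $Z_t$ be the union of the sets occurring in $\mathcal L_t,\mathcal L_{t+1},\ldots$, and put $z_t=\rho(Z_t)$.

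Suppose that some $j$ has no live pair. Take the least $t$ such that $Z_t$ does not block $j$. It exists because the empty set blocks nothing. Append to $\mathcal L_t$ a pair $(j,T)$, where $T\in\mathcal P_j$ is minimal subject to $\rho(T\mid Z_t)\geq\tau$. The initial value of this pair lies in $[\tau,2\tau)$. Repeat this step as long as possible. Pairs are never removed, so values never increase, and every $j$ has at most one live pair. If the process stops, the live pairs give the required order and sets. It is therefore enough to bound the number of pairs at an arbitrary stage.

The initial value of a pair in $\mathcal L_t$ is at most its increment over the earlier pairs of $\mathcal L_t$ alone. So the initial values in $\mathcal L_t$ add up to at most $z_t$. In particular $\mathcal L_t$ has at most $z_t/\tau$ members. The present values in $\mathcal L_t$ add up to $z_t-z_{t+1}$. Hence the pairs of $\mathcal L_t$ have together lost at most $z_{t+1}$. A pair which is not live has lost at least $\delta\tau$, so its present value is at most $1/\delta-1$ times its loss.

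Let $t\geq2$. Every index occurring in $\mathcal L_t$ was blocked by $Z_{t-1}$ when it was inserted, and it still is. So the live pairs of $\mathcal L_t$ have total value at most $2\tau\cdot\delta z_{t-1}/(8\tau)$. Altogether,
\[z_t\leq\frac{z_{t+1}}\delta+\frac{\delta z_{t-1}}4\qquad(t\geq2).\]
Thus $z_{t+1}\leq\delta z_t/2$ implies $z_t\leq\delta z_{t-1}/2$. Since $z_t=0$ for large $t$, downward induction gives $z_t\leq\delta z_{t-1}/2$ for all $t\geq2$. The number of pairs is therefore at most $\sum_tz_t/\tau\leq2\rho(P)/\tau$.
\end{proof}

From now on $X$ and $\kappa$ are as in Proposition \ref{prop:choice}. For $J\subseteq[s]$, put
\[C_J=\bigcap_{j\in J}C_j,\qquad f(J)=\log|X:C_J|,\]
where $C_\emptyset=X$. The function $f$ is monotone and submodular. Let $A(j,J)\nor L_j$ be the image of $C_J$ in $L_j$. Then $f(\{j\}\mid J)=\log|A(j,J)|$. Lemma \ref{lem:density}, applied to $X\nor H$ and the normal subgroup $\prod_{j\notin J}W_j$ of $V$, gives
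\begin{equation}\label{eq:dense}
f(J)\geq\kappa|J|.
\end{equation}
In particular $\kappa\leq w$.

\begin{prop}\label{prop:order}
The following hold.
\begin{enumerate}
\item There are a linear order $\prec$ on $[s]$ and sets $I_1,\ldots,I_k\subseteq[s]$, with $k=O(d/\kappa)$, such that for every $j\in[s]$,
\[\prod_{t\,:\,j\in I_t}\big|A(j,\{i\in I_t\mid i\prec j\})\big|\geq|W_j|^4.\]
\item There is a partition of $[s]$ into $k'=O(w^5/\kappa)$ possibly empty parts $J$, for each of which $X$ maps onto $\prod_{j\in J}L_j$.
\end{enumerate}
\end{prop}

\begin{proof}
For a positive integer $m$, take $P=[s]\times[m]$. For $Z\subseteq P$, put
\[Z^{(t)}=\{j\mid(j,t)\in Z\},\qquad\rho(Z)=\sum_{t=1}^mf(Z^{(t)}).\]
Then $\rho$ is monotone and submodular, and it takes the value $w$ on singletons.

For (1), let $\tau=\max\{w,8\log|W_1|\}$, $\delta=1/2$ and $m=k=\lceil17\tau/\kappa\rceil$. By Proposition \ref{prop:choice}(3), $\tau=O(d)$, so $k=O(d/\kappa)$. Let $\mathcal P_j$ consist of all subsets of $\{j\}\times[k]$. If $J$ is the set of indices blocked by $Z$, then \eqref{eq:dense} and submodularity give
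\[17\tau|J|\leq\rho(J\times[k])\leq\rho(Z)+\tau|J|.\]
So $|J|\leq\rho(Z)/(16\tau)$, and Lemma \ref{lem:alloc} applies. The sets $I_t=\{j\mid(j,t)\in T_j\}$ are as required.

For (2), let $\tau=w$, $\delta=1/(2w)$ and $m=k'=\lceil32w^5/\kappa\rceil$. Let $\mathcal P_j$ consist of the subsets of $\{j\}\times[k']$ of size at most $1$. If $Z$ blocks $j$, then $A(j,Z^{(t)})\neq L_j$ for every $t$. Apply Proposition \ref{prop:choice}(2) to each subgroup $C_{Z^{(t)}}$ and sum over $t$. For the set $J$ of blocked indices this gives
\[k'|J|\leq\frac{2w^3}\kappa\rho(Z).\]
So $|J|\leq\rho(Z)/(16w^2)$, and Lemma \ref{lem:alloc} applies again. Each resulting $T_j$ is a singleton $\{(j,t)\}$, and we put $j$ in the $t$-th part. The increment of $T_j$ exceeds $w-1/2$ and is the logarithm of the order of a subgroup of $L_j$, so it equals $w$. Hence $f(J)=w|J|$ for every part $J$, as required.
\end{proof}

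\subsection{Covering all factors simultaneously}\label{sec:assembly}

\begin{proof}[Proof of Theorem \ref{orbits}]
Take $\prec$ and $I_1,\ldots,I_k$ from Proposition \ref{prop:order}(1). For $j\in I_t$, put $A_{t,j}=A(j,\{i\in I_t\mid i\prec j\})$. For each $j$, apply Proposition \ref{prop:local} to these subgroups of $L_j$, in increasing order of $t$, to obtain elements $v_{t,j}\in W_j$. For $j\notin I_t$, put $v_{t,j}=1$ and $A_{t,j}=1$. By Lemma \ref{lem:finish}, there is a product $F_j$ of $u=O(w^2\sqrt d)$ orbits of $L_j$ such that
\begin{equation}\label{eq:half}
\big|v_{1,j}^{A_{1,j}g_1}\cdots v_{k,j}^{A_{k,j}g_k}F_j\big|>|W_j|/2\qquad\text{for all }g_1,\ldots,g_k\in L_j.
\end{equation}
Inserting copies of the orbit $\{1\}$ if necessary, we may take $u$ independent of $j$.

Put $F=F_1\times\dots\times F_s$. If $O_j\subseteq W_j$ is an $L_j$-orbit for each $j$, and $J$ is a part from Proposition \ref{prop:order}(2), then $\prod_{j\in J}O_j$ is an $X$-orbit. Hence $F$ is a product of $uk'$ orbits of $X$. Put $v_t=(v_{t,1},\ldots,v_{t,s})\in V$ and $Y=v_1^X\cdots v_k^X$. We claim that $V=YFYF$.

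Let $z\in V$. Start with any expression
\[v_1^{x_1}\cdots v_k^{x_k}\,y\;v_1^{x_1'}\cdots v_k^{x_k'}\,y',\qquad x_t,x_t'\in X,\quad y,y'\in F.\]
We make its components agree with those of $z$ one at a time, in the order $\prec$. When we reach $j$, we allow ourselves to multiply $x_t$ and $x_t'$ on the left by arbitrary elements of $C_{\{i\in I_t\mid i\prec j\}}$, and to change the $j$-th components of $y$ and $y'$ within $F_j$.

This does not alter any component $i\prec j$. Indeed, if $i\in I_t$, then the multiplier centralizes $W_i$, and if $i\notin I_t$, then $v_{t,i}=1$. On the other hand, the $j$-th component ranges over a product of two sets of the form in \eqref{eq:half}. Each contains more than half of $W_j$, so their product is $W_j$. Thus the $j$-th component can be made equal to that of $z$, and the claim follows.

By Proposition \ref{prop:choice}(3) and (1), the number of $X$-orbits used is
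\[2(k+uk')=O\Big(\frac{d+w^7\sqrt d}\kappa\Big)=O\Big(\frac{ds}{\log|X|}\Big)=O\Big(\frac{\log|V|}{\log|N|}\Big).\]
Every $X$-orbit lies in an $N$-orbit, so the theorem is proved.
\end{proof}

\section{Primitive permutation groups}\label{sec:prim}

Since Theorem \ref{orbits} covers both abelian and non-abelian $V$, no division into O'Nan--Scott types is needed.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was noted in the introduction. Let $V$ be a minimal normal subgroup of $G$. It is transitive, so $G=VH$ and $C_G(V)$ is semiregular. Thus $H$ acts faithfully on $V$ by conjugation. An $H$-invariant normal subgroup of $V$ is normal in $G$, so this action is irreducible.

Theorem \ref{orbits} with $N=H$ gives $V=v_1^H\cdots v_k^H$, where $k\leq c'(r)\log|G|/\log|H|$. Since $v_i^H\subseteq Hv_iH$, it follows that
\[G=VH=Hv_1Hv_2\cdots Hv_kH.\]
Put $u_0=1$ and $u_i=v_1\cdots v_i$. Multiplying on the right by $u_k^{-1}$, we obtain
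\[G=(u_0Hu_0^{-1})(u_1Hu_1^{-1})\cdots(u_kHu_k^{-1}).\]
Hence $\gamma(G,H)\leq k+1$, and we may take $c(r)=c'(r)+1$.
\end{proof}

\end{document}
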